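\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\A{\mathcal A}
\def\B{\mathcal B}
\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\title{On the Delone property of Pisot-cyclotomic spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hare, Mas\'akov\'a and V\'avra gave a criterion for a discrete spectrum
\[ X^\B(\beta)=\Big\{\sum_{j=0}^la_j\beta^j : l\geq 0,\ a_j\in\B\Big\} \]
to be relatively dense in $\C$, and used it to decide which quadratic and cubic Pisot-cyclotomic numbers produce quasilattices. We give simpler proofs of both results. The criterion follows from the fact that the representable numbers form a closed set invariant under the base. The classification follows from one quadratic identity and a theorem of Kronecker, and this proof covers all degrees $\geq2$ at once.
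\end{abstract}
\maketitle

\section{Introduction}

Spectra of real numbers go back to Erd\H{o}s, Jo\'o and Komornik~\cite{Erdos}. Planar spectra were studied by Hejda and Pelantov\'a~\cite{HePe} for complex bases, and by Hare, Mas\'akov\'a and V\'avra~\cite{HMV} for complex digits. The latter authors proposed them as models of quasicrystals.

Their bases are the \emph{Pisot-cyclotomic numbers of order $n$}. These are the algebraic integers $\beta>1$ whose other conjugates lie in the open unit disc and which satisfy $\Z[\beta]=\Z[2\cos\frac{2\pi}{n}]$. The corresponding alphabet is
\[
\A_n=\{0,1,\omega,\dots,\omega^{n-1}\},\qquad \omega=e^{2\pi i/n}.
\]
The set $X=X^{\A_n}(\beta)$ clearly satisfies $\omega X=X$ and $\beta X\subset X$. It is a \emph{quasilattice} if it also has the following three properties, the first two of which define a \emph{Delone set}.
\begin{enumerate}[(i)]
\item Uniform discreteness: the distances between distinct points of $X$ have a positive lower bound.
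\item Relative density: the discs disjoint from $X$ have bounded radii.
\item Finite local complexity: $X-X$ is discrete.
\end{enumerate}
As in~\cite{HMV}, a set is called \emph{discrete} if its bounded subsets are finite.

The essential question is relative density, and the main result of~\cite{HMV} answers it in two parts. The first is a general criterion \cite[Theorem~2.9]{HMV}, which is Theorem~\ref{thm:main} below. The second is the list of quasilattices in degrees two and three \cite[Section~3]{HMV}, which is contained in Theorem~\ref{thm:class}.

The difficult direction of the criterion starts from relative density. In~\cite{HMV}, a representation of a given number is built by approximating it with finite expansions, extracting a subsequence whose fractional parts converge, and showing that the integer parts stabilize. The shortest earlier proof known to us is due to V\'avra \cite[Theorem~2.5]{Vavra}; it is written for algebraic bases but applies to any discrete spectrum. It starts from the same approximations, bounds their lengths before the radix point uniformly, and passes to the limit in the attractor. In Section~\ref{sec:general} nothing has to be approximated. We observe that one disc free of representable numbers would dilate to arbitrarily large holes in the spectrum. The remaining implications are handled essentially as in~\cite{HMV}.

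The classification in~\cite{HMV} uses four ingredients: the table of Pisot-cyclotomic numbers of Bell and Hare~\cite{BellHare}, a counting theorem adapted from~\cite{HePe}, the criterion, and three bounds quoted from the thesis of Herreros~\cite{Herreros}. The proof in Section~\ref{sec:polygon} quotes none of these.

\section{Discreteness and relative density of a general spectrum}\label{sec:general}

Properties (i) and (iii) can be obtained together from the classical estimate of conjugates, see Garsia~\cite{Garsia} and also~\cite{FrPe}. We include it to keep the paper self-contained. It covers Theorem~2.1 and Corollaries~2.2 and~2.3 of~\cite{HMV}.

\begin{prop}\label{p:ud}
Let $\beta$ be a Pisot number, let $\omega\notin\R$ be quadratic over $\Q(\beta)$, and let $\B\subset\Q(\beta,\omega)$ be finite. Put $X=X^\B(\beta)$. Then $X-X$ is discrete. In particular, $X$ is uniformly discrete.
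\end{prop}

\begin{proof}
After multiplying $\B$ by a positive integer, we may assume that the digits are algebraic integers. Each $y\in X-X$ is then a polynomial in $\beta$ with coefficients from a fixed finite set of algebraic integers. The only embeddings of $\Q(\beta,\omega)$ that fix $\beta$ are the identity and complex conjugation. Any other embedding $\sigma$ has $|\sigma(\beta)|<1$, so a geometric series bounds $|\sigma(y)|$ independently of $y$. Hence for $|y|\leq R$ the minimal polynomial of $y$ has bounded degree and bounded integer coefficients. This leaves finitely many $y$.
\end{proof}

Now let $\beta\in\C$, $|\beta|>1$, and let $\B\subset\C$ be a finite alphabet containing $0$. The condition $0\in\B$ is tacit in~\cite{HMV}, and the criterion is false without it (Example~\ref{ex:zero}). A number is \emph{representable} if it equals $\sum_{j=-\infty}^{l}a_j\beta^j$ for some $l\geq0$ and $a_j\in\B$. Put
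\[
K=\Big\{\sum_{j=0}^{\infty}a_j\beta^{-j}: a_j\in\B\Big\}.
\]
This set, denoted by $K(1/\beta,\B)$ in~\cite{HMV}, is a continuous image of $\B^{\N}$ and is therefore compact.

\begin{thm}[\cite{HMV}]\label{thm:main}
If $X=X^\B(\beta)$ is discrete, then the following conditions are equivalent.
\begin{enumerate}
\item $X$ is relatively dense.
\item Every complex number is representable.
\item $0\in\operatorname{int}K$.
\item Every finite sum $\sum_{j=0}^Na_j\beta^{-j}$ with $a_j\in\B$ lies in $\operatorname{int}K$.
\end{enumerate}
\end{thm}

\begin{proof}
Put $F=\beta^{-1}K$. By definition, the set of representable numbers is
\[
S=\bigcup_{x\in X}(x+F)=\bigcup_{l\geq0}\beta^lK .
\]
Since $X$ is discrete, a bounded set meets only finitely many of the compact sets $x+F$, and so $S$ is closed. Since $0\in\B$, the sets $\beta^lK$ increase with $l$, and $X\subset S=\beta S$.

$(1)\Rightarrow(2)$. If $S\neq\C$, then some disc $U$ misses $S$. The arbitrarily large discs $\beta^kU$ then miss $\beta^kS=S$, and hence miss $X$.

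$(2)\Rightarrow(3)$. Finitely many sets $x+F$ cover the unit disc, and each lies in some $\beta^lK$. Thus a single $\beta^lK$ contains the unit disc.

$(3)\Rightarrow(1)$. The sets $\beta^lK$ cover $\C$, so $X+F=\C$, and $F$ is bounded.

$(3)\Leftrightarrow(4)$. For a sum $y$ as in (4) we have $y+\beta^{-N-1}K\subset K$, and under (3) the set on the left is a neighbourhood of $y$. For the converse take $y=0$.
\end{proof}

The next two examples are not used later. They show that neither assumption can be dropped.

\begin{ex}\label{ex:zero}
Let $G_k$ be the set of Gaussian integers whose two coordinates are less than $2^k$ in absolute value. Take $\beta=2i$ and $\B=\beta-1+G_1$, so that $0\notin\B$. Since $iG_1=G_1$, the values of the strings of $k$ digits form the set $\beta^k-1+G_k$. The union of these sets over $k\geq1$ is $X=\Z[i]\setminus\{-1\}$, a Delone set. However, $K\subset 2i+[-2,2]+i[-2,2]$ lies in the closed upper half-plane, so (3) fails.
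\end{ex}

\begin{ex}\label{ex:discrete}
Let $d_1d_2\cdots$ be a sequence over $E=\{0,1,3\}$ in which every finite word occurs. Put $t=-\sum_{j\geq1}d_j7^{-j}$ and $\B_0=E\cup\{t\}$. In base $7$, the string $t\,d_1\cdots d_k\,a_1\cdots a_N$ with $a_j\in E$ has value within $\frac12$ of $\sum_{j=1}^N(a_j-d_{k+j})7^{N-j}$. As $E-E=\{-3,\dots,3\}$, every integer is such a sum. So for $\B=\B_0+i\B_0$ the spectrum $X^\B(7)=X^{\B_0}(7)+iX^{\B_0}(7)$ is relatively dense.

On the other hand, the relation $K=\B+\beta^{-1}K$ forces $K$ to have area zero whenever $\#\B<|\beta|^2$. Here $16<49$, so (3) fails. Thus the counting theorem \cite[Theorem~2.4]{HMV}, by which $\#\B<|\beta|^2$ excludes relative density, also needs discreteness. Under that assumption it follows from this area argument and Theorem~\ref{thm:main}.
\end{ex}

\section{Spectra with digits on a regular polygon}\label{sec:polygon}

For $n\geq4$ put
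\[
b_n=1+2\cos\frac{2\pi}{n},\qquad u=e^{\pi i/n},\qquad c=\cos\frac{\pi}{n},\qquad r=\frac1{2c}.
\]
The numbers $b_n$ increase strictly with $n$ and lie in $[1,3)$. The ray through $u$ runs midway between the digits $1$ and $\omega$. Since $b_n=4c^2-1$, for real $t$ we have
\begin{equation}\label{eq:id}
|tu-1|^2-r^2=t^2-2ct+1-r^2=(t-r)(t-b_nr).
\end{equation}
Both parts of the next proposition come from the sign of this quadratic.

\begin{prop}\label{p:polygon}
Let $n\geq4$, let $\beta>1$ be real, and put $X=X^{\A_n}(\beta)$.
\begin{enumerate}[(a)]
\item If $\beta\leq b_n$, then $X$ is relatively dense.
\item If $\beta\geq b_{2n}$, then $X$ is not relatively dense.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $D=\{z:|z|\leq r\}$. If $z\in\beta D\setminus D$, then $t=|z|$ lies in $(r,b_nr]$. Some nonzero digit $a$ makes an angle of at most $\pi/n$ with $z$, so $|z-a|\leq|tu-1|\leq r$ by~\eqref{eq:id}. Hence $\beta D\subset\A_n+D$, and
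\[
\beta(X+D)\subset\beta X+\A_n+D\subset X+D .
\]
As $X+D$ contains $D$, it contains every $\beta^kD$. Thus $X+D=\C$.

(b) The assumption says that $1/(\beta-1)\leq r$. Fix $t$ with $\frac12<t<r$. By~\eqref{eq:id},
\[
\varepsilon=\min\big\{t-\tfrac12,\ |tu-1|-r\big\}>0.
\]
We show that $|\beta^ktu-x|\geq\varepsilon\beta^k$ for all $x\in X$ and $k\geq1$.

Suppose first that $x=\sum_{j=0}^{k-1}a_j\beta^j$. Every digit satisfies $\operatorname{Re}(a_j\bar u)\leq c$, so $\operatorname{Re}(x\bar u)\leq cr\beta^k=\frac12\beta^k$. Hence $|\beta^ktu-x|\geq(t-\frac12)\beta^k$.

Otherwise $x$ has a leading term $a\beta^l$ with $a\neq0$ and $l\geq k$, and $|x-a\beta^l|\leq r\beta^l$. Put $s=t\beta^{k-l}\leq t$. Then $|su-a|\geq|su-1|\geq|tu-1|$, because the quadratic~\eqref{eq:id} decreases to the left of its smaller root $r$. Hence
\[
|\beta^ktu-x|\geq\beta^l\big(|su-a|-r\big)\geq\varepsilon\beta^k. \qedhere
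\]
\end{proof}

The bound in (a) is the one Herreros~\cite{Herreros} obtained for representability, as quoted in \cite[Proposition~3.1]{HMV}. Iterating an inclusion such as $\beta D\subset\A_n+D$ is a standard device, see Thurston~\cite{Thurston} and, for relative density, Bandt and Meyer~\cite{BaMe}. Herreros' bounds in the opposite direction are sharper than $b_{2n}$, but $b_{2n}$ is exactly what we need.

It remains to see that no irrational Pisot-cyclotomic number of order $n$ lies strictly between $b_n$ and $b_{2n}$. We use Kronecker's theorem~\cite{Kronecker}: if all conjugates of an algebraic integer lie in $[-2,2]$, then for some $m\geq1$ they are exactly the numbers $2\cos\frac{2\pi j}{m}$ with $\gcd(j,m)=1$. The following consequence is elementary, and we claim no novelty for it.

\begin{lem}\label{l:small}
Every irrational totally real Pisot number $\beta<3$ equals $b_m$ for some $m\in\{5,7,8,10,12,18\}$.
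\end{lem}

\begin{proof}
The number $\beta-1$ lies in $(0,2)$ and its other conjugates lie in $(-2,0)$. By Kronecker's theorem, $\beta-1=2\cos\frac{2\pi}{m}$ with $m\geq5$. Let $p$ be the least prime not dividing $m$. Then $m<4p$, since otherwise $2\cos\frac{2\pi p}{m}$ would be a second non-negative conjugate. For $p=2,3,5$ this leaves $m\in\{5,7\}$, $\{8,10\}$, $\{6,12,18\}$ respectively, and $b_6=2$ is rational.

For $p=7$ we would have $30\leq m<28$. For $p\geq11$, write the product of the primes below $p$ as $6Q$, so that $Q\geq35$. None of these primes divides $Q+6$. Therefore $4p\leq4(Q+6)<6Q\leq m$, again a contradiction.
\end{proof}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{center}
\begin{tabular}{clccc}
\hline
$m$ & $\beta=b_m$ & $\Q(\beta)$ & orders $n\in\{m,2m\}$ & order $n=m/2$\\
    &             &             & (quasilattice)        & (not relatively dense)\\
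\hline
5  & $\tau\approx1.618$    & $\Q(\sqrt5)$             & 5, 10 &   \\
10 & $\tau^2\approx2.618$  & $\Q(\sqrt5)$             & 10    & 5 \\
8  & $\delta\approx2.414$  & $\Q(\sqrt2)$             & 8     &   \\
12 & $\mu\approx2.732$     & $\Q(\sqrt3)$             & 12    &   \\
7  & $\lambda\approx2.247$ & cubic, discriminant $49$ & 7, 14 &   \\
18 & $\kappa\approx2.879$  & cubic, discriminant $81$ & 18    & 9 \\
\hline\\
\end{tabular}
\caption{The irrational Pisot-cyclotomic numbers below $3$, named as in~\cite{HMV}.}
\label{tab}
\end{center}
\end{table}

\begin{thm}\label{thm:class}
Let $\beta$ be a Pisot-cyclotomic number of order $n$ and of any degree $\geq2$. If $\beta\leq1+2\cos\frac{2\pi}{n}$, then $X^{\A_n}(\beta)$ is a quasilattice. Otherwise it is not relatively dense. The first case occurs exactly when $(\beta,n)$ is one of
\[
(\tau,5),\ (\tau,10),\ (\tau^2,10),\ (\delta,8),\ (\mu,12),\ (\lambda,7),\ (\lambda,14),\ (\kappa,18).
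\]
\end{thm}

\begin{proof}
The field $\Q(\beta)=\Q(\cos\frac{2\pi}{n})$ is totally real of degree $\phi(n)/2$, and $n\geq5$. Since $\omega$ is a non-real root of $x^2-2\cos\frac{2\pi}{n}\,x+1$, Proposition~\ref{p:ud} gives properties (i) and (iii). Only relative density is in question.

If $\beta\geq3$, then $\beta>b_{2n}>b_n$ and Proposition~\ref{p:polygon}(b) applies. If $\beta<3$, then $\beta=b_m$ with $m$ as in Lemma~\ref{l:small}. In particular $\phi(n)\in\{4,6\}$, so $n$ belongs to one of the sets
\[
\{5,10\},\quad\{8\},\quad\{12\},\quad\{7,14\},\quad\{9,18\}.
\]
These correspond to the five distinct fields in Table~\ref{tab}, so $m$ belongs to the same set as $n$. If $n\in\{m,2m\}$, then $\beta\leq b_n$ and Proposition~\ref{p:polygon}(a) applies; these are the eight listed pairs. Otherwise $m=2n$, so $\beta=b_{2n}>b_n$ and Proposition~\ref{p:polygon}(b) applies.
\end{proof}

\begin{remark}
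The proof of Proposition~\ref{p:polygon}(a) bounds the covering radius $\sup_{z\in\C}\operatorname{dist}(z,X)$ by $r$. Equality holds for the six pairs with $\beta\neq\tau$. Indeed, for these $\beta-1>2r>1$, and induction on the number of digits gives $|x|\geq\beta-1$ for $x\in X\setminus\A_n$. Hence $\operatorname{dist}(ru,X)=r$. The values listed for these pairs in \cite[Table~4]{HMV} equal the diameter $2r$.
\end{remark}

\section*{Conclusions}

The criterion of~\cite{HMV} can be read off from two descriptions of the set of representable numbers. One shows that the set is closed, the other that it is invariant under the base. V\'avra's proof of the criterion was already short, and the gain over it is the removal of the approximation argument. The gain is larger for the classification, which now rests on the identity~\eqref{eq:id} and Kronecker's theorem. This proof also shows that degrees above three contribute no further quasilattices. The computations in~\cite{HMV} on cut-and-project sets and Voronoi tiles concern finer properties of the eight quasilattices and are not treated here.

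\begin{thebibliography}{99}

\bibitem{BaMe} C. Bandt, Y. Meyer, {\it Self-similar Delone sets and Pisot numbers}, arXiv:2608.11867 (2026).

\bibitem{BellHare} J. P. Bell, K. G. Hare, {\it A classification of (some) Pisot-cyclotomic numbers}, J. Number Theory {\bf 115} (2005), 215--229.

\bibitem{Erdos} P. Erd\H{o}s, I. Jo\'o, V. Komornik, {\it Characterization of the unique expansions $1=\sum_{i=1}^\infty q^{-n_i}$ and related problems}, Bull. Soc. Math. France {\bf 118} (1990), 377--390.

\bibitem{FrPe} Ch. Frougny, E. Pelantov\'a, {\it Two applications of the spectrum of numbers}, arXiv:1512.04234.

\bibitem{Garsia} A. M. Garsia, {\it Arithmetic properties of Bernoulli convolutions}, Trans. Amer. Math. Soc. {\bf 102} (1962), 409--432.

\bibitem{HMV} K. G. Hare, Z. Mas\'akov\'a, T. V\'avra, {\it On the spectra of Pisot-cyclotomic numbers}, arXiv:1612.09285. Statement and table numbers refer to the arXiv text.

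\bibitem{HePe} T. Hejda, E. Pelantov\'a, {\it Spectral properties of cubic complex Pisot units}, Math. Comp. {\bf 85} (2016), 401--421.

\bibitem{Herreros} Y. Herreros, {\it Contribution \`a l'arithm\'etique des ordinateurs}, Ph.D. thesis, Institut polytechnique de Grenoble, 1991.

\bibitem{Kronecker} L. Kronecker, {\it Zwei S\"atze \"uber Gleichungen mit ganzzahligen Coefficienten}, J. Reine Angew. Math. {\bf 53} (1857), 173--175.

\bibitem{Thurston} W. P. Thurston, {\it Groups, tilings and finite state automata}, AMS Colloquium Lecture Notes, 1989.

\bibitem{Vavra} T. V\'avra, {\it Periodic representations in Salem bases}, arXiv:1812.08228.

\end{thebibliography}
\end{document}
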